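\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\K}{{\sf K}}
\newcommand{\snr}{\text{\footnotesize SNR}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ot}{\tilde O}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ud}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Optimal $M$-ary Signaling for Wideband Rician Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With no bandwidth constraint, the regular simplex is the best set of $M$ equal-energy signals when the carrier phase is known, and orthogonal signaling is the best when the phase is uniformly distributed. This paper treats the channels in between. First it is assumed that the fading, which the receiver does not know, is the sum of a bounded specular component and a Gaussian diffuse component. For any such channel and any SNR bounded away from zero, it is shown that the signal set of least error probability is unique and exactly equicorrelated whenever either $M$ or the SNR is sufficiently large. This set is obtained from frequency-shift keying (FSK) by attenuating the one sample at which all tones are in phase. In Rician fading, that sample is switched off, and the regular simplex is exactly optimal, up to an SNR threshold that grows linearly with $M$. The threshold and the optimal correlation above it are determined asymptotically. Receivers that observe a pilot are then considered. For every $M$ and every SNR, the simplex is optimal under any fading law once the pilot carries a fraction $1/M$ of the energy, and in Rayleigh fading an optimal set is found for every pilot energy.

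\noindent\emph{Keywords:} Frequency-shift keying, simplex conjecture, signal design, Rician fading, imperfect side information, Gaussian correlation inequality, wideband regime.
\end{abstract}

\section{Introduction}

When energy is scarce and bandwidth is plentiful, the usual choice of modulation is $M$-ary orthogonal FSK. With large $M$ and a small duty factor, FSK approaches the minimum received bit energy of $-1.59$ dB even if the fading is unknown \cite{Gallager}, \cite{Kennedy}, \cite{Verdu}. Gursoy, Poor and Verd\'u \cite{GPV} computed the capacity and power efficiency of On-Off FSK for finite $M$. They also showed that a specular component, which energy detection does not fully exploit, can be put to use by modulating the phase. Bounds and expansions for the energy needed to send a finite number of bits are given in \cite{PPV} and \cite{YDP}. These results evaluate particular formats or are asymptotic. They leave open the underlying design question: which $M$ signals of a given energy have the least error probability?

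In the unfaded channel this question is the weak simplex conjecture, which goes back to a remark of Shannon \cite{Rice}. After the partial results of Balakrishnan \cite{Bala} and of Landau and Slepian \cite{LS}, it was proved by Mulgund \cite{Mulgund1}, using the centered Gaussian correlation inequalities of Nakamura and Tsuji \cite{NT} and of Milman, Nakamura and Tsuji \cite{MNT}. Uniqueness is shown in \cite{Mulgund1} and \cite{Su}. Stronger comparisons appear in \cite{Mulgund2}, which allows a random amplitude with known phase, and in \cite{JLTW}, which allows spherically symmetric noise. At the other extreme, Scholtz and Weber \cite{SW} showed that orthogonal signals are locally optimal when the phase is uniformly distributed. Their global optimality is a direct consequence of the Gaussian correlation inequality \cite{Royen}. Between the two extremes, binary signaling was studied by Turin \cite{Turin} for slow fading and by Viterbi \cite{Viterbi} for a noisy phase reference. We know of no global optimality result for these intermediate channels with more than two signals.

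The difficulty can be seen in the sublevel sets of the likelihood ratio. They are half-planes when the phase is known and centered discs when it is uniform, and the existing proofs rely on these shapes. In Rician fading they are discs that are not centered at the origin, and the optimal signal set turns out to vary with the SNR.

In this paper, we identify the optimal signal set for the Rician channel, and for a larger class of channels, when either $M$ or the SNR is large. The optimality is exact and holds among all complex signal sets of all dimensions. Section \ref{sec:model} describes the channel and the signals. Section \ref{sec:unknown} contains the main results, which concern unknown fading. Section \ref{sec:pilot} treats pilot-aided receivers, for which no restriction on $M$ or the SNR is needed. Conclusions are drawn in Section \ref{sec:conclusion}, and the proofs are in the appendices.

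\section{Channel Model}\label{sec:model}

One of $M\ge2$ equiprobable messages is sent over a flat fading channel whose gain $h$ stays constant during the symbol. If the message is $i$, the receiver observes
\begin{equation}\label{eq:model}
\mathbf{Y}=\sqrt{\snr}\;h\,x_i+\N .
\end{equation}
Here $x_1,\dots,x_M$ are unit vectors in $\mathbb{C}^n$, the noise $\N\sim\mathcal{CN}(0,I)$ is independent of $h$, and $\snr>0$ is the transmitted symbol energy normalized to the noise level. The dimension $n$ is not restricted. Signals of smaller energy cannot do better, because they can be padded to full energy in new dimensions that the receiver ignores.

Let $G_{ij}=x_i^\dagger x_j$ be the Gram matrix. It can be any positive semidefinite Hermitian matrix with unit diagonal, and it determines the signals up to an isometry. The likelihood ratio of message $i$ against noise alone is $\ell(x_i^\dagger\mathbf{Y})$, where
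\[
\ell(z)=E_h\Big\{\exp\big(2\sqrt{\snr}\,\Re(\bar hz)-\snr\,|h|^2\big)\Big\}
\]
is a convex function on $\mathbb{C}$. The maximum-likelihood receiver is therefore correct with probability
\begin{equation}\label{eq:pc}
P_c(G)=\frac1M\,E\Big\{\max_i\ell(Z_i)\Big\},\qquad Z_i=x_i^\dagger\N,\qquad Z\sim\mathcal{CN}(0,G).
\end{equation}
This is a continuous function of $G$, so its maximum is attained.

For $-\frac1{M-1}\le\rho\le1$, let $G_\rho$ be the Gram matrix whose off-diagonal entries all equal $\rho$. Then $G_0=I$ describes orthogonal signals, and $\Delta=G_{-1/(M-1)}$ describes the regular simplex. The matrix $G_\rho$ is realized by
\begin{equation}\label{eq:fsk}
x_i(0)=\sqrt{\frac{1+(M-1)\rho}{M}},\qquad
x_i(l)=\sqrt{\frac{1-\rho}{M}}\;e^{2\pi\sqrt{-1}\,il/M},\quad 1\le l\le M-1 .
\end{equation}
For $\rho=0$ these are the sampled FSK tones. For $\rho<0$ the sample $l=0$, which is common to all tones, is attenuated, and for the simplex it is switched off. For $\rho\le0$, the peak-to-average power ratio of the samples is at most $M/(M-1)$.

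\section{Optimal $M$-ary Signaling with Unknown Fading}\label{sec:unknown}

\subsection{Specular and Diffuse Fading}

In this section, the receiver knows only the law of the fading. We assume that
\begin{equation}\label{eq:fading}
h=d+\gamma\tilde h,\qquad \tilde h\sim\mathcal{CN}(0,1),\qquad \gamma>0,\qquad |d|^2\le\K\gamma^2 ,
\end{equation}
where the specular component $d$ is any random variable that is independent of $\tilde h$ and obeys the bound. A constant $d$ gives Rician fading. Several specular waves, or a specular wave with phase jitter, are also included. We write
\[
a^2=\frac{\K}{\gamma^2\,\snr}.
\]

\begin{proposition}\label{prop:main}
For every $a_0>0$ there is a finite constant $\Lambda(a_0)$ with the following property. Consider the channel (\ref{eq:model}) with fading (\ref{eq:fading}), and assume that
\[
a\le a_0\qquad\text{and}\qquad\max\{M,1/a\}\ge\Lambda(a_0).
\]
Then exactly one Gram matrix minimizes the error probability. It equals $G_{\rho^*}$ for some $\rho^*\in[-\frac1{M-1},0]$.
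\end{proposition}
\noindent\textbf{Proof}: See Appendix \ref{app:main}.

Thus a nonconvex problem in $M(M-1)$ real variables reduces to choosing the amplitude of one sample in (\ref{eq:fsk}). For large $M$, the proof has two stages. A correlation inequality, applied to the signals in pairs, shows that every optimal set is nearly orthogonal. An expansion of the second derivative of $P_c$ then forces exact symmetry. The expansion contains one term that may destroy convexity, and this term is controlled by the positive semidefiniteness of $G$.

\begin{remark}
\emph{For a given channel, take $a_0^2=(\K+1)/\gamma^2$. Proposition \ref{prop:main} then covers all pairs $(M,\snr)$ with $\snr\ge1$ outside a bounded set. The proof does not give a numerical value for $\Lambda$.}
\end{remark}

\subsection{Rician Fading}

When the specular component is constant, the optimal correlation can be evaluated.

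\begin{proposition}\label{prop:rice}
Assume in addition that $d$ is a constant and that $\K=|d|^2/\gamma^2$ is the Rician factor. Then
\begin{equation}\label{eq:rho}
\rho^*=-\min\left\{(1+o(1))\,\frac{\K}{\gamma^2\,\snr},\ \frac1{M-1}\right\},
\end{equation}
where $o(1)$ tends to zero uniformly as $\max\{M,1/a\}\to\infty$ with $a\le a_0$. In particular, let $\delta>0$ and $a\le a_0$, and let $M$ be large enough in terms of $\delta$ and $a_0$. The regular simplex is the unique optimal signal set if
\[
\gamma^2\,\snr\le(1-\delta)\,\K\,(M-1),
\]
and it is not optimal if $\gamma^2\,\snr\ge(1+\delta)\,\K\,(M-1)$.
\end{proposition}
\noindent\textbf{Proof}: See Appendix \ref{app:rice}.

\begin{remark}
\emph{At a fixed bit energy we have $\snr=\frac{E_b}{N_0}\log_2M$. Hence, for every $\K>0$ and every $E_b/N_0$, the conclusion of the simplex conjecture holds in the unknown Rician channel for all large $M$, however weak the specular component is.}
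\end{remark}

\begin{remark}\label{rem:pilot}
\emph{The common sample in (\ref{eq:fsk}) does not depend on the message, so it serves as a pilot built into FSK. Its energy is lower than that of each other sample by $|\rho|\,\snr$. By (\ref{eq:rho}), the best reduction is asymptotically $\K/\gamma^2$, as long as the sample has that much energy to give up. The specular component thus plays the part of a free pilot of energy $\K/\gamma^2$.}
\end{remark}

\section{Optimal $M$-ary Signaling with Imperfect Receiver Side Information}\label{sec:pilot}

As noted in \cite{GPV}, Rician fading also models an estimated Rayleigh channel, with $d$ as the estimate. If the signals must be chosen without knowledge of the estimate, the error probability is averaged over it. We model this by giving the receiver the additional observation
\[
Y_0=\sqrt{\snr_p}\;h+N_p,
\]
where $N_p\sim\mathcal{CN}(0,1)$ is independent of everything else and $\snr_p\ge0$. The rule of Remark \ref{rem:pilot} now holds exactly.

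\begin{proposition}\label{prop:pilot}
Let $M\ge2$ and $\snr>0$ be arbitrary, and assume that the receiver observes $(Y_0,\mathbf{Y})$. If $\snr_p\ge\snr/(M-1)$, the regular simplex minimizes the error probability for every law of $h$. If $h$ and $-h$ have the same law, as in Rayleigh fading, then for every $\snr_p$ the error probability is minimized by $G_{\rho^*}$ with
\[
\rho^*=-\min\left\{\frac{\snr_p}{\snr},\ \frac1{M-1}\right\}.
\]
\end{proposition}
\noindent\textbf{Proof}: See Appendix \ref{app:pilot}.

If $h$ is constant, the pilot is useless and the first statement is the theorem of \cite{Mulgund1}. The proof adapts the idea of that paper: the common Gaussian variable that is added there to all the decision statistics is supplied here by the pilot noise. In the setting of Section \ref{sec:unknown} there is no such noise, which is why Proposition \ref{prop:main} needs a different argument.

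\section{Conclusion}\label{sec:conclusion}

We have studied the choice of $M$ equal-energy signals for a wideband channel with specular and diffuse fading. When $M$ or the SNR is large, the unique optimal set is FSK with its common sample attenuated. In Rician fading with large $M$, the optimal set is the regular simplex until $\gamma^2\,\snr$ reaches about $\K(M-1)$, and it moves toward orthogonal signaling beyond that point. For pilot-aided Rayleigh fading, the same family contains an optimal set for all parameter values.

Without a pilot, the results do not cover small $M$ at moderate SNR, nor the range $a\to\infty$. We expect equicorrelated signals to be optimal there as well in Rician fading, but we have not proved it.

\appendix

\section{Proof of Proposition \ref{prop:main}}\label{app:main}

\subsection{A Product Inequality}

Royen's theorem \cite{Royen} states that symmetric convex sets are nonnegatively correlated under any centered Gaussian measure. By integration over level sets and induction, it gives $E\prod_kf_k(\N)\ge\prod_kEf_k(\N)$ for even log-concave functions $f_k$.

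The next lemma is a form of the centered inequality of \cite{NT}, \cite{MNT}. The proof by repeated doubling follows these works and \cite{Mulgund1}. Carrying a free exponential factor through the doubling replaces the variational step of \cite{Mulgund1}.

\begin{lemma}\label{lem:product}
Let $\mu$ be an interior point of each of the convex sets $\cC_1,\dots,\cC_L\subset\mathbb{C}^n$. Then
\[
P\Big(\N\in\bigcap_k\cC_k\Big)\ge e^{-\|\mu\|^2}\prod_kc_k,\qquad
c_k=\min_yE\big\{e^{2\Re y^\dagger\N};\ \N+\mu\in\cC_k\big\}.
\]
\end{lemma}
\noindent\textbf{Proof}: Each expectation is convex in $y$ and tends to infinity with $\|y\|$, so it has a minimizer $y_k$. The log-concave function $f_k(x)=c_k^{-1}e^{2\Re y_k^\dagger x}1\{x+\mu\in\cC_k\}$ satisfies $Ef_k(\N)=1$ and $E\{\N f_k(\N)\}=0$. After a shift by $\mu$, the probability in question equals $Je^{-\|\mu\|^2}\prod_kc_k$, where
\[
J=E\Big\{e^{2\Re y^\dagger\N}\prod_kf_k(\N)\Big\},\qquad y=-\mu-\sum_ky_k .
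\]
We must show that $J\ge1$.

Write $J^2$ as an expectation over two independent copies $(U\pm W)/\sqrt2$ of $\N$. For fixed $U$, the product $f_k(\frac{U+W}{\sqrt2})f_k(\frac{U-W}{\sqrt2})$ is even and log-concave in $W$. Its average over $W$, denoted $f_k^{(1)}(U)$, is log-concave by Pr\'ekopa's theorem. Applying Royen's theorem in $W$ and iterating $t$ times, we obtain
\[
J^{2^t}\ge E\Big\{e^{2^{1+t/2}\Re y^\dagger\N}\prod_kf_k^{(t)}(\N)\Big\}
\ge E\Big\{\prod_kf_k^{(t)}(\N);\ \Re y^\dagger\N\ge0\Big\}.
\]
Here $f_k^{(t)}$ is the density, relative to the law of $\N$, of the normalized sum of $2^t$ independent vectors of relative density $f_k$. These vectors have mean zero, finite nonsingular covariance and a bounded Lebesgue density. By the local central limit theorem, $f_k^{(t)}$ converges pointwise to a positive function. Fatou's lemma gives $\liminf_tJ^{2^t}>0$, so $J\ge1$. \hfill$\square$

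\subsection{Level Sets}

Let $\theta=\gamma^2\snr/(1+\gamma^2\snr)\in(0,1)$ and $\zeta=d/(\gamma^2\sqrt{\snr})$, so that $|\zeta|\le a$. Averaging over $\tilde h$ gives
\[
\ell(z)=(1-\theta)\,E_d\big\{\exp\big(\theta|z|^2+2\theta\Re(\bar\zeta z)-(1-\theta)\,\snr\,|d|^2\big)\big\}
=\ell(0)\,e^{\theta(|z|^2+\psi(z))},
\]
where $\psi$ is smooth and convex, $\psi(0)=0$ and $|\nabla\psi|\le2a$. The convex set $A=A_v=\{z:|z|^2+\psi(z)\le v\}$ is empty for $v<-a^2$. For $v\ge-a^2$,
\begin{equation}\label{eq:sandwich}
\{|z|\le\sqrt{v+a^2}-a\}\subset A_v\subset\{|z|\le\sqrt{v+a^2}+a\}.
\end{equation}
Let $F_v(G)=P(Z_i\in A_v\text{ for all }i)$. By (\ref{eq:pc}), $P_c(I)-P_c(G)$ is a positive multiple of
\[
\Phi(G)=\int w(v)\,[F_v(G)-F_v(I)]\ud v,\qquad w(v)=M^2e^{\theta(v-\log M)} .
\]
The task is to minimize $\Phi$.

Let $\varphi(z)=e^{-|z|^2}/\pi$. The symbol $\oint$ denotes integration over $\partial A$ with respect to arc length, and $\nu\in\mathbb{C}$ is the outer unit normal. At each level $v$ define
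\begin{gather*}
q=P(Z_1\notin A),\qquad \omega=(1-q)^{M-2},\qquad m=\oint\nu\varphi=2E\{Z_1;Z_1\notin A\},\\
\Pi(\rho)=P(Z_1\notin A,Z_2\notin A)\ \text{ when }G_{12}=\rho\in\mathbb{C},\qquad
\xi(\rho)=\Pi(\rho)-q^2-\tfrac12|m|^2\Re\rho .
\end{gather*}
The function $\xi$ consists of the terms of degree at least two in Mehler's expansion of $\Pi$, so $|\xi(\rho)|\le|\rho|^2$. Put
\[
\alpha=\frac12\int w\,\omega\,|m|^2\ud v,\qquad p(\rho)=\int w\,\omega\,\xi(\rho)\ud v,
\]
and let $p_2$ be the second derivative of $p$ at $0$ along the real axis.

By passing to subsequences, it suffices to prove the proposition for all late terms of a sequence of instances with $a\le a_0$, along which either $M\to\infty$, or $M$ is fixed and $a\to0$. In both cases we also show that
\begin{equation}\label{eq:rhogeneral}
\rho^*=-\min\{(1+o(1))\,\alpha/p_2,\ 1/(M-1)\}.
\end{equation}

Until Section \ref{app:fixed} we assume that $M\to\infty$. Positive constants $c,C$ depend only on $a_0$. A quantity is \emph{negligible} if it is $O(M^{-k})$ for every $k$. At levels $v\ge\frac12\log M$, the symbol $\Ot(x)$ denotes a quantity of modulus at most $e^{\delta_Mv}x$, where $\delta_M\to0$ does not depend on $v$. By (\ref{eq:sandwich}), $q=e^{-v+O(\sqrt v)}$ and $m=\Ot(q)$ at these levels, and $\omega$ is negligible at all lower levels. For fixed $k\ge2$,
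\begin{equation}\label{eq:integrals}
\int_{\frac12\log M}^\infty w\,\omega\,\Ot(q^k)\ud v\le M^{2-k+o(1)},\qquad
\int_{(1-o(1))\log M}^\infty w\,\Ot(q^k)\ud v\le M^{2-k+o(1)} .
\end{equation}
To see this, use $w\le M^2$ and $\omega q^k=O(M^{-k})$ for $v\le\log M$, and $w\le Me^v$ for $v\ge\log M$.

Finally, $\|\cdot\|$ is the Euclidean or Frobenius norm, $\one$ is the all-ones vector, and $f'(x)[u]$ and $f''(x)[u]$ are the first two derivatives of $f(x+tu)$ at $t=0$.

\subsection{The Cost of a Correlated Pair}

\begin{lemma}\label{lem:pair}
For $v\ge C$ and $|\rho|\le1$,
\begin{equation}\label{eq:xi}
\xi(\rho)\ge|\rho|^2\exp\big(-2v+\tfrac12|\rho|v-C\sqrt v\big).
\end{equation}
Consequently $p(\rho)\ge\beta M^{|\rho|/2}|\rho|^2$ for all $|\rho|\le1$, where $\beta=M^{-o(1)}$.
\end{lemma}
\noindent\textbf{Proof}: By (\ref{eq:sandwich}), $\Pi(\rho)\ge P(|Z_1|,|Z_2|>\sqrt v+2a)$. In this probability we may replace $\rho$ by $|\rho|$. Then $\Re Z_1$ and $\Re Z_2$ equal $U\pm W$, with $U$ and $W$ independent Gaussian variables of variances $(1\pm|\rho|)/4$. The event $\{U>\sqrt v+2a+1,\ |W|<1\}$ shows that
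\[
\Pi(\rho)\ge\exp\Big(-\frac{2v}{1+|\rho|}-C\sqrt v\Big)\ge\exp(-2v+|\rho|v-C\sqrt v).
\]
Since $q^2+|m|^2\le e^{-2v+C\sqrt v}$, this proves (\ref{eq:xi}) for $|\rho|\ge C_1/\sqrt v$ with a suitable constant $C_1$.

For $|\rho|<C_1/\sqrt v$ it suffices to show that $\xi(\rho)\ge q^2|\rho|^2$. Let $U,U'$ now be independent, each with the law of $Z_1$ given $Z_1\notin A$. Let $r(\chi)$ be the radius of $A$ in the direction $\chi$. The angle $\arg U$ has density proportional to $e^{-r(\chi)^2}$, and $|U|^2-r(\arg U)^2$ is a unit exponential variable.

We first bound the density of the angle. Replacing $\psi$ by its tangent plane at the boundary point in the direction $\chi$, we see that $A$ lies in a disc whose boundary passes through that point and whose center has modulus at most $a$. The squared radial function of this disc has second derivative $O(\sqrt v)$. Hence
\[
r(\chi+t)^2+r(\chi-t)^2\le2r(\chi)^2+C\sqrt v\,t^2 .
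\]
It follows that $e^{-r(\chi+t)^2}+e^{-r(\chi-t)^2}\ge ce^{-r(\chi)^2}$ for $|t|\le v^{-1/4}$. The density of $\arg U$ is therefore at most $Cv^{1/4}$.

The formula for the bivariate Gaussian density gives $\Pi(\rho)=q^2E\{e^{X_1+X_2}\}$, where
\[
X_1=2\Re(\rho\bar UU'),\qquad |X_2|\le C|\rho|^2(|U|^2+|U'|^2).
\]
We have $q^2EX_1=\frac12|m|^2\Re\rho$ and $E|X_2|\le C|\rho|^2v$. By the bound on the angle, $|X_1|\ge c|\rho|v^{3/4}$ with probability at least $3/4$. By Markov's inequality and $|\rho|<C_1/\sqrt v$, we get $|X_1+X_2|\ge c|\rho|v^{3/4}$, with a smaller $c$, with probability at least $1/2$. Since $e^x-1-x\ge\frac13\min\{x^2,|x|\}$,
\[
\xi(\rho)/q^2\ge c\min\{|\rho|^2v^{3/2},|\rho|v^{3/4}\}-C|\rho|^2v\ge|\rho|^2(cv^{5/4}-Cv)\ge|\rho|^2
\]
for large $v$. This proves (\ref{eq:xi}).

To bound $p$, integrate (\ref{eq:xi}) over a unit interval starting at $\log M+C\sqrt{\log M}$. There $w\ge M^2$ and $q\le1/M$, so $\omega\ge1/e$. The other levels $v\ge\frac12\log M$ make a nonnegative contribution. The lower levels contribute a negligible multiple of $|\rho|^2$. \hfill$\square$

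\subsection{The Second Derivative}

Let $\varepsilon=\varepsilon_M\to0$ with $\varepsilon\ge(\log M)^{-1/2}$. Let $\mathcal{G}$ be the convex set of Gram matrices such that
\[
|G_{ij}|\le\varepsilon\quad(i\ne j),\qquad \sum_j|G_{ij}|^2\le M^{3/5}\quad\text{for all }i .
\]

\begin{lemma}\label{lem:hessian}
The number $\alpha$, and the derivatives of $p$ up to third order on $|\rho|\le\varepsilon$, are at most $M^{o(1)}$ in modulus. For nonsingular $G\in\mathcal{G}$ and Hermitian $B$ with zero diagonal,
\begin{equation}\label{eq:hessian}
\Big|\Phi''(G)[B]-\sum_{i<j}p''(G_{ij})[B_{ij}]\Big|\le M^{-1/5+o(1)}\|B\|^2+M^{-1+o(1)}\alpha\|B\one\|^2 .
\end{equation}
In particular, $|\Phi''(G)[B]|\le M^{o(1)}\|B\|^2$.
\end{lemma}
\noindent\textbf{Proof}: \emph{Step 1: differentiation.} For a set $S$ of indices, let $\varphi_S$ be the density of $Z_S$, and let
\[
R_S(z)=P(Z_k\in A\text{ for all }k\notin S\mid Z_S=z),\qquad z\in(\partial A)^S .
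\]
Given $Z_S=z$, the other variables have means $\mu_k=G_{kS}G_{SS}^{-1}z$ and covariances $\Gamma_{kl}=G_{kl}-G_{kS}G_{SS}^{-1}G_{Sl}$. Write $Z_k=\mu_k+\sigma_kZ_k'$ with $\sigma_k^2=\Gamma_{kk}$. A dot denotes the derivative in the direction $B$. Then
\begin{align}
\varphi_S\dot R_S={}&-\sum_{k\notin S}\oint\Re(\bar\nu_ku_k)\,\varphi_{S\cup k}R_{S\cup k}\nonumber\\
&+\sum_{k<l,\ k,l\notin S}\oint\!\!\oint\tfrac12\Re(\bar\nu_kD_{kl}\nu_l)\,\varphi_{S\cup\{k,l\}}R_{S\cup\{k,l\}},\label{eq:plackett}
\end{align}
where
\[
u_k=\dot\mu_k+\frac{\dot\sigma_k}{\sigma_k}(z_k-\mu_k),\qquad
D_{kl}=\dot\Gamma_{kl}-\Gamma_{kl}\Big(\frac{\dot\sigma_k}{\sigma_k}+\frac{\dot\sigma_l}{\sigma_l}\Big).
\]
The first sum comes from the motion of the sets $(A-\mu_k)/\sigma_k$. The second comes from the change in the correlations of $Z'$. It follows from the divergence theorem and Plackett's identity \cite{Plackett}, by which the derivative of a real Gaussian density in an off-diagonal covariance is the corresponding mixed spatial derivative.

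For $S=\emptyset$, (\ref{eq:plackett}) reads $\dot F_v=\sum_{i<j}\oint\!\oint\frac12\Re(\bar\nu_iB_{ij}\nu_j)\varphi_{ij}R_{ij}$. With two variables and $R=1$, the same formula gives the derivative of $\Pi$. It follows that
\begin{gather}
\Phi'(I)[B]=\alpha\sum_{i<j}\Re B_{ij},\label{eq:gradient}\\
\ddot F_v=\sum_{i<j}\oint\!\!\oint\tfrac12\Re(\bar\nu_iB_{ij}\nu_j)\,\big(\dot\varphi_{ij}R_{ij}+\varphi_{ij}\dot R_{ij}\big).\label{eq:second}
\end{gather}
Differentiation under the integral over $v$ is justified by the bounds below.

Put $g_k=\sum_{i\in S}|G_{ki}|$ and $g_S=\sum_{i\ne j\in S}|G_{ij}|$, and define $b_k$ and $b_S$ from $B$ in the same way. For $|S|\le4$ and $v\ge1$, direct differentiation gives
\begin{equation}\label{eq:uD}
\begin{aligned}
u_k&=\sum_{i\in S}B_{ki}z_i+O\big(\sqrt v\,(g_Sb_k+g_kb_k+g_kb_S)\big),\\
D_{kl}&=B_{kl}+O\big((g_k+g_l)(b_k+b_l+b_S)\big).
\end{aligned}
\end{equation}

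\emph{Step 2: low levels.} Let $\eta=\varepsilon^{1/3}$ and $v_1=(1-\eta)\log M$. Suppose that $v\le v_1$ and $|S|\le4$. Then $\mu_k=O(\varepsilon\sqrt{\log M})$ and $\sigma_k=1-O(\varepsilon^2)$, and the correlations of $Z'$ have modulus at most $2\varepsilon$. By (\ref{eq:sandwich}), $Z_k\in A$ implies $\Re Z_k'\le(1-\eta/3)\sqrt{\log M}$.

By Slepian's inequality \cite{Slepian}, the probability that this holds for all $k\notin S$ does not decrease when all correlations are raised to $2\varepsilon$. We may thus replace $\Re Z_k'$ by $\sqrt{2\varepsilon}\,W_0+\sqrt{1-2\varepsilon}\,W_k$, with independent $W_k\sim\mathcal{N}(0,\frac12)$. Splitting according to whether $\sqrt{2\varepsilon}\,W_0\le-\frac\eta{12}\sqrt{\log M}$, we obtain
\[
R_S\le M^{-c/\eta}+\exp(-cM^{\eta/4}).
\]
This is negligible, and so is $\omega$, which is the case $G=I$. The remaining factors in (\ref{eq:plackett}) and (\ref{eq:second}) are polynomially bounded in $M$. Hence the levels $v\le v_1$ contribute negligibly to $\alpha$, to the derivatives of $p$, and to $\Phi''(G)[B]/\|B\|^2$.

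\emph{Step 3: conditional probabilities.} From now on $v\ge v_1$, so that $Mq=\Ot(1)$. For $|S|\le6$ we have
\begin{equation}\label{eq:density}
\varphi_S(z)=e^{O(vg_S)}\prod_{i\in S}\varphi(z_i)=\prod_{i\in S}\varphi(z_i)+\Ot(g_Sq^{|S|})
\end{equation}
on $(\partial A)^S$. The derivatives of $\varphi_{ij}$ in $G_{ij}$, of any fixed order, are $\Ot(q^2)$. Together with (\ref{eq:integrals}), this proves the first sentence of the lemma.

We next compare $R_S$ with its value under independence, as in Berman's argument for Gaussian maxima \cite{Berman}. Apply (\ref{eq:plackett})--(\ref{eq:density}) along the segment from $I$ to $G$, bounding each $R$ on the right of (\ref{eq:plackett}) by one. Since $\sum_j|G_{ij}|\le M^{4/5}$, we obtain, for $|S|\le4$,
\begin{equation}\label{eq:poisson}
R_S=(1-q)^{M-|S|}+\Ot(M^{4/5}q+M^{9/5}q^2)=\omega+\Ot(M^{-1/5}).
\end{equation}

\emph{Step 4: error terms.} Substitute (\ref{eq:plackett}) into (\ref{eq:second}). This gives sums over $r=2$, $3$ and $4$ distinct indices. In each sum replace $R$ by $\omega$. For $r=3,4$, also replace the densities, $u_k$ and $D_{kl}$ by their leading terms in (\ref{eq:uD}) and (\ref{eq:density}).

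To bound the errors, let $\pi_1,\pi_2,\pi_3$ be unordered pairs of positions in an $r$-tuple, and sum over all $r$-tuples of distinct indices. The Cauchy--Schwarz inequality gives
\[
\sum|B_{\pi_1}||B_{\pi_2}|\le M^{r-2}\|B\|^2,\qquad
\sum|B_{\pi_1}||B_{\pi_2}||G_{\pi_3}|\le M^{r-2-1/5}\|B\|^2,
\]
where the second bound requires that the three pairs are not all equal. Indeed, if $\pi_3\ne\pi_1$, say, then summing first over an index of $\pi_3$ outside $\pi_1$ gives $\sum|B_{\pi_1}|^2|G_{\pi_3}|^2\le M^{3/5}M^{r-3}\|B\|^2$.

The errors from (\ref{eq:poisson}) are $\Ot(M^{-1/5}q^r)$ times sums of the first kind. The errors from (\ref{eq:uD}) and (\ref{eq:density}) are $\Ot(q^r)$ times sums of the second kind, because one pair is $\{i,j\}$ and another contains $k$ or $l$. The total error is therefore $\Ot(M^{-1/5}q^2)\|B\|^2$.

\emph{Step 5: main terms.} The sum with $r=2$ has become $\omega\sum_{i<j}\xi''(G_{ij})[B_{ij}]$. The sum with $r=3$ has become
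\[
-\frac\omega2\sum_{i,j,k\text{ distinct}}\oint\Re(\bar\nu B_{ij}m)\Re(\bar mB_{ki}z)\,\varphi(z).
\]
Adding the terms with $j=k$ changes it by $\Ot(q^3)\|B\|^2$. The sums over $j$ and $k$ then produce $(B\one)_i$ and its conjugate, so the result is $\Ot(q)\,\omega|m|^2\|B\one\|^2$. The sum with $r=4$ has become
\[
\frac{\omega|m|^4}4\sum_{\substack{i<j,\ k<l\\ \text{disjoint}}}\Re B_{ij}\Re B_{kl}
=\frac{\omega|m|^4}{16}\Big((\one^\dagger B\one)^2+O(M\|B\|^2)\Big).
\]
It obeys the same bound, since $(\one^\dagger B\one)^2\le M\|B\one\|^2$ and $M|m|^2=\Ot(q)$. Finally, $\Ot(q)\le M^{-1+o(1)}$ for $v\ge v_1$. Integrating against $w$ and using (\ref{eq:integrals}) proves (\ref{eq:hessian}). \hfill$\square$

\subsection{Optimal Signals Are Nearly Orthogonal}

\begin{lemma}\label{lem:local}
Every minimizer $G$ of $\Phi$ satisfies $\max_{i\ne j}|G_{ij}|=o(1)$ and $\|G-I\|\le M^{1/2+o(1)}$.
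\end{lemma}
\noindent\textbf{Proof}: Since $\|\Delta-I\|^2\le2$, (\ref{eq:gradient}) and Lemma \ref{lem:hessian} give
\begin{equation}\label{eq:upper}
\Phi(\Delta)\le-M\alpha/2+M^{o(1)} .
\end{equation}
We derive a corresponding lower bound for an arbitrary $G$.

Fix a matching $\mathcal{M}$, that is, a family of disjoint pairs of indices. Partition the indices into these pairs and singletons. For $v\ge\frac12\log M$, apply Lemma \ref{lem:product} with $\mu=0$ to the sets $\cC_S=\{x:x_i^\dagger x\in A\text{ for }i\in S\}$, one for each block $S$.

To estimate $c_S$, we may project $y$ and $\N$ onto the span of the signals in $S$, which has dimension at most two. Let $\kappa=E\{\N;\N\notin\cC_S\}$. Splitting at $\|\N\|^2=4v$ shows that $\kappa$ and $E\{\|\N\|^2e^{2\|\N\|};\N\notin\cC_S\}$ are both $\Ot(q)$. Hence, for $\|y\|\le1$,
\[
E\{e^{2\Re y^\dagger\N};\N\in\cC_S\}\ge P(\N\in\cC_S)-2\Re y^\dagger\kappa+(1-\Ot(q))\|y\|^2 .
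\]
The left side is convex in $y$ and is larger on $\|y\|=1$ than at $y=0$. Its minimum thus lies in the unit ball, and
\[
c_S\ge P(\N\in\cC_S)-\|\kappa\|^2-\Ot(q^3).
\]

For $S=\{i\}$, the probability is $1-q$ and $\kappa=mx_i/2$. For $S=\{i,j\}$ and $\rho=G_{ij}$, the probability is $1-2q+\Pi(\rho)$ and
\[
\kappa=\tfrac12m(x_i+x_j)+\Ot(\Pi(\rho)+q^2).
\]
Since $\xi(\rho)\ge0$ by Lemma \ref{lem:pair}, it follows that
\[
\|\kappa\|^2=\tfrac12|m|^2(1+\Re\rho)+\Ot(q\,\xi(\rho)+q^3).
\]
The term in $\Re\rho$ cancels the linear term of $\Pi$. For both kinds of block we therefore have
\[
c_S\ge(1-q)^{|S|}\exp\Big(-\tfrac14|S||m|^2+\tfrac14\xi_S-\Ot(q^3)\Big),
\]
where $\xi_S=\xi(G_{ij})$ for a pair and $\xi_S=0$ for a singleton. Multiplying these bounds and using $e^x\ge1+x$, we get
\[
F_v(G)-F_v(I)\ge\omega\Big(-\tfrac14M|m|^2+\tfrac18\sum_{\{i,j\}\in\mathcal{M}}\xi(G_{ij})-\Ot(Mq^3)\Big).
\]
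For $v<\frac12\log M$ the left side is at least $-\omega$, which is negligible. By (\ref{eq:integrals}),
\[
\Phi(G)\ge-M\alpha/2+\tfrac18\sum_{\{i,j\}\in\mathcal{M}}p(G_{ij})-M^{o(1)} .
\]

For a minimizer, this bound, (\ref{eq:upper}) and Lemma \ref{lem:pair} give
\[
\sum_{\{i,j\}\in\mathcal{M}}M^{|G_{ij}|/2}|G_{ij}|^2\le M^{o(1)},
\]
uniformly over matchings. A matching with one pair yields the first assertion. The set of all pairs is a union of $M$ matchings, according to $i+j$ modulo $M$, and this yields the second. \hfill$\square$

\subsection{Large $M$}

Let $G$ be a minimizer. By Lemma \ref{lem:local}, its largest eigenvalue $\lambda$ is at most $M^{1/2+o(1)}$. Since $G^2\preceq\lambda G$,
\begin{equation}\label{eq:psd}
\sum_j|G_{ij}|^2\le\lambda,\qquad \|G\one\|^2\le\lambda\,\one^\dagger G\one .
\end{equation}
Thus $G\in\mathcal{G}$ for a suitable $\varepsilon_M$. The average of $G$ over all relabelings of the signals is a matrix $G_{\rho_0}\in\mathcal{G}$, with $|\rho_0|\le\|G-I\|/(M-1)<M^{-2/5}$. Let $B=G-G_{\rho_0}$.

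We claim that, for $|\rho|\le\varepsilon$,
\begin{equation}\label{eq:bregman}
p(\rho)-p(\rho_0)-p'(\rho_0)[\rho-\rho_0]\ge\tfrac12\beta|\rho-\rho_0|^2 .
\end{equation}
Both $p$ and $p'$ vanish at $0$, and $p''(0)[u]\ge2\beta|u|^2$ by Lemma \ref{lem:pair}. The bound on the third derivatives gives $p''[u]\ge\beta|u|^2$ on $|\rho|\le M^{-1/10}$, which proves (\ref{eq:bregman}) there. For larger $|\rho|$, the last two terms on the left are at most $M^{-2/5+o(1)}|\rho|=o(\beta|\rho|^2)$ in modulus, and Lemma \ref{lem:pair} applies directly.

The function $\Phi$ is invariant under relabeling, and $B$ averages to zero. Hence $\Phi'(G_{\rho_0})[B]=0$. Taylor's formula with integral remainder, together with (\ref{eq:hessian}) and (\ref{eq:bregman}), now gives
\begin{equation}\label{eq:symm}
\Phi(G)-\Phi(G_{\rho_0})\ge\tfrac15\beta\|B\|^2-M^{-1+o(1)}\alpha\|B\one\|^2 .
\end{equation}
If $G$ is singular, we apply this argument to $(1-t)G+tI$ and let $t\downarrow0$.

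Put $H(\rho)=\Phi(G_\rho)/\binom M2$ for $-\frac1{M-1}\le\rho\le M^{-2/5}$. By (\ref{eq:gradient}) and Lemma \ref{lem:hessian},
\begin{equation}\label{eq:H}
H'(0)=\alpha,\qquad |H''(\rho)-p_2|\le M^{-1/5+o(1)}+M^{o(1)}\alpha,\qquad 2\beta\le p_2\le M^{o(1)} .
\end{equation}

\emph{Case 1: $\alpha\le M^{-1/4}$.} Since $\|B\one\|^2\le M\|B\|^2$, the right side of (\ref{eq:symm}) is positive unless $B=0$. So $G=G_{\rho_0}$. By (\ref{eq:H}), $H''=(1+o(1))p_2>0$. Hence $H$ has a unique minimizer, which is nonpositive and satisfies (\ref{eq:rhogeneral}).

\emph{Case 2: $\alpha>M^{-1/4}$.} By (\ref{eq:H}), $H'\ge\alpha-M^{-2/5+o(1)}\ge\alpha/2$ throughout the interval. Therefore
\[
\Phi(G_{\rho_0})-\Phi(\Delta)\ge\frac\alpha2\binom M2\Big(\rho_0+\frac1{M-1}\Big)=\frac\alpha4\,\one^\dagger G\one .
\]
The vector $B\one$ is the projection of $G\one$ orthogonal to $\one$. By (\ref{eq:psd}), $\|B\one\|^2\le M^{1/2+o(1)}\one^\dagger G\one$. Adding (\ref{eq:symm}) to the last display, we find
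\[
\Phi(G)-\Phi(\Delta)\ge\tfrac15\beta\|B\|^2+\tfrac15\alpha\,\one^\dagger G\one .
\]
Both terms on the right are nonnegative, so both vanish. Thus $G=\Delta$, which agrees with (\ref{eq:rhogeneral}).

\subsection{Fixed $M$}\label{app:fixed}

Now let $M$ be fixed and $a\to0$. We may assume that $\theta$ converges in $[0,1]$. By (\ref{eq:sandwich}), $A_v$ tends to the centered disc $\{|z|^2\le v\}$. A superscript $\circ$ marks the quantities defined from these discs and the limiting $\theta$. We have $m^\circ=0$, and Mehler's expansion of $\xi^\circ(\rho)$ is a series in $|\rho|^2$ with nonnegative coefficients and first term $v^2e^{-2v}|\rho|^2$.

Let $G$ be a limit point of minimizers. The union bound shows that $F_v-F_v(I)\ge-M^2q^2$ at every Gram matrix. Also $wq^2=O(e^{-v/2})$ uniformly along the sequence. Since $\Phi\le0$ at a minimizer, Fatou's lemma gives $\Phi^\circ(G)\le0$. On the other hand, Royen's theorem gives
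\[
F_v^\circ(G)-F_v^\circ(I)\ge\omega^\circ\xi^\circ(G_{ij})
\]
for every pair $i\ne j$. Hence $G=I$, so all minimizers tend to $I$.

By inclusion and exclusion,
\[
F_v(G)-F_v(I)=\sum_{|S|\ge2}(-1)^{|S|}\int_{(A^c)^S}\Big(\varphi_S-\prod_{i\in S}\varphi(z_i)\Big).
\]
For $G$ in a small fixed ball around $I$, the density $\varphi_S$ and its first two derivatives in $G$ are $O(e^{-0.8\|z\|^2})$. The corresponding integrals are thus $O(e^{-3v/2})$. By dominated convergence, $\Phi''\to(\Phi^\circ)''$ uniformly on this ball, and $p_2\to p_2^\circ>0$. Since $m^\circ=0$, (\ref{eq:plackett}) and (\ref{eq:second}) give
\[
(\Phi^\circ)''(I)[B]=p_2^\circ\sum_{i<j}|B_{ij}|^2 .
\]
So $\Phi$ is eventually strictly convex on a fixed ball that contains all its minimizers. The minimizer is then unique. It is therefore invariant under relabeling, which means that it equals some $G_{\rho^*}$. Finally, $H'(0)=\alpha$, $H'(\rho^*)=0$ and $\rho^*\to0$. Hence $\rho^*=-(1+o(1))\alpha/p_2\le0$, which is (\ref{eq:rhogeneral}). \hfill$\square$

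\section{Proof of Proposition \ref{prop:rice}}\label{app:rice}

We evaluate $\alpha/p_2$ in (\ref{eq:rhogeneral}). If $a=0$, then $\alpha=0$. Otherwise we may rotate $d$ so that $\zeta=a$. Then $A_v$ is the disc with center $-a$ and radius $r=\sqrt{v+a^2}$, and
\[
m=2re^{-r^2-a^2}I_1(2ar),
\]
where $I_1$ is the modified Bessel function. Since $x/2\le I_1(x)\le xe^x/2$,
\begin{equation}\label{eq:mrice}
\tfrac12|m|^2=2a^2r^4e^{-2r^2+O(ar+a^2)} .
\end{equation}
By (\ref{eq:second}) with two variables, the second derivative of $\xi$ at $0$ along the real axis is
\begin{equation}\label{eq:xirice}
\oint\!\!\oint\Re(\bar\nu\nu')\Re(\bar zz')\,\varphi(z)\varphi(z')=(1+o(1))\,2r^4e^{-2r^2},
\end{equation}
provided that $a(r+1/r)\to0$. The integrals of the left sides of (\ref{eq:mrice}) and (\ref{eq:xirice}) against $w\omega$ are $\alpha$ and $p_2$.

If $M$ is fixed and $a\to0$, dominated convergence gives $\alpha/p_2=(1+o(1))a^2$.

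If $M\to\infty$, both $\alpha/a^2$ and $p_2$ lie between $M^{-o(1)}$ and $M^{o(1)}$. For $\alpha/a^2$ this follows from (\ref{eq:mrice}), (\ref{eq:integrals}) and the unit interval used in Lemma \ref{lem:pair}. When $a\ge M^{-1/4}$, both $\alpha/p_2$ and $a^2$ are of larger order than $1/M$, so (\ref{eq:rho}) and (\ref{eq:rhogeneral}) both give $-1/(M-1)$. When $a<M^{-1/4}$, the levels outside $[\frac12\log M,3\log M]$ contribute $O(1/M)$ to $\alpha/a^2$ and to $p_2$. Inside this interval, the ratio of (\ref{eq:mrice}) to (\ref{eq:xirice}) is $(1+o(1))a^2$ uniformly. Thus again $\alpha/p_2=(1+o(1))a^2$.

This proves (\ref{eq:rho}). The statements about the simplex follow from (\ref{eq:rho}) and the uniqueness in Proposition \ref{prop:main}. \hfill$\square$

\section{Proof of Proposition \ref{prop:pilot}}\label{app:pilot}

Suppose first that $\snr_p>\snr/(M-1)$. Observing $Y_0$ is equivalent to observing two pilots with independent noises and energies $\snr/(M-1)$ and $\snr_p-\snr/(M-1)$. Conditioning on the second pilot only changes the law of $h$. It therefore suffices to treat two cases: $\snr_p=\snr/(M-1)$ with an arbitrary law, and $\snr_p\le\snr/(M-1)$ with a symmetric law.

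Let $\tau=\snr_p/(\snr+\snr_p)$. The pair $(Y_0,\mathbf{Y})$ is the output of (\ref{eq:model}) with energy $\snr+\snr_p$ and unit signals
\[
\tilde x_i=(\sqrt\tau,\sqrt{1-\tau}\,x_i).
\]
In both cases these signals are orthonormal when $G=G_{\rho^*}$. By (\ref{eq:pc}), it suffices to prove
\begin{equation}\label{eq:levelwise}
P(\tilde x_i^\dagger\N\in A\text{ for all }i)\ge P(Z_1\in A)^M
\end{equation}
for every sublevel set $A$ of $\ell$ that has positive measure. Such a set is convex, and $z_0=E\{Z_1\mid Z_1\in A\}$ is one of its interior points.

If the law is symmetric, then $A=-A$ and $z_0=0$, and we take $\mu=0$. In the other case $\tau=1/M$, and we take $\mu=(\sqrt M\,z_0,0,\dots,0)$. Either way, $\tilde x_i^\dagger\mu=z_0$ for all $i$, and $\|\mu\|^2=M|z_0|^2$.

Apply Lemma \ref{lem:product} to the sets $\cC_i=\{x:\tilde x_i^\dagger x\in A\}$. The vector $y=-z_0\tilde x_i$ gives the tilted measure mean zero, so it attains the minimum that defines $c_i$. Completing the square gives $c_i=e^{|z_0|^2}P(Z_1\in A)$. The $M$ factors $e^{|z_0|^2}$ cancel $e^{-\|\mu\|^2}$, and (\ref{eq:levelwise}) follows. \hfill$\square$

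\end{document}
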